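# A short proof of the quantitative stable limit theorem on the Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bound of Nourdin, Nualart and Peccati [*Ann. Probab.* **44** (2016) 1–41] on the distance between a vector of multiple Skorohod integrals and a mixture of Gaussian distributions, in all orders and dimensions. The auxiliary Gaussian vector is averaged out before any derivative is taken, and the bound then follows by iterating one first-order identity. No Faà di Bruno formula, Hermite expansion or Fourier inversion is needed. The combinatorial constants of the theorem appear as numbers of diagrams.

## 1. Introduction and overview

Stable convergence, which goes back to Rényi [14], is convergence in law jointly with every random variable on the underlying probability space. Its typical limits are *mixtures* of Gaussian distributions; see [4] for the semimartingale theory. On the Wiener space, the results of Peccati and Tudor [13] show that central limit theorems for multiple integrals of order at least two are stable. Criteria for the stable convergence of multiple *Skorohod* integrals to Gaussian mixtures were later found by Nourdin and Nualart [8], and extended to vectors by Harnett and Nualart [2].

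These criteria were made quantitative by Nourdin, Nualart and Peccati. Their main result, [9], Theorem 5.1, is an explicit bound on

$$
\big|E[\varphi(X(h_1),\dots,X(h_m);F)]-E[\varphi(X(h_1),\dots,X(h_m);S\cdot\eta)]\big|.
$$

Here $X$ is an isonormal Gaussian process, $F$ is a vector of multiple Skorohod integrals, and $S\cdot\eta=(S_1\eta_1,\dots,S_d\eta_d)$, where the $S_j$ are functionals of $X$ and $\eta$ is an independent standard Gaussian vector. See Ma and Nualart [6] for an application to weighted Hermite variations.

The proof in [9] follows the path $\sqrt t\,F+\sqrt{1-t}\,S\cdot\eta$ and takes Malliavin derivatives with $\eta$ frozen. It then goes through three expansions: Mishkov's multivariate Faà di Bruno formula [7], a binomial expansion of each tensor power, and a Hermite expansion ([9], Lemma 4.1) which removes the resulting powers of $\eta$. A second approach, due to Nualart and Yoshida [12] for integrals of order one, interpolates characteristic functions and returns to general test functions by Fourier inversion. Koike [5] combined it with a Malliavin version of the generalized Faà di Bruno formula. He treats all orders and nondiagonal random covariance matrices, with conditions expressed through the derivatives of the covariance matrix.

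The purpose of this note is to prove [9], Theorem 5.1, with its explicit constants, without these expansions and without Fourier analysis. The argument rests on two observations.

- After averaging over $\eta$, one Gaussian integration by parts expresses the derivative of an average through other averages of the same kind. This identity can be iterated by the product rule, and no power of $\eta$ ever has to be removed.
- The iteration produces one term, with coefficient one, for each partition of $\{1,\dots,q\}$ into labelled blocks, some of which are paired. The constant $W$ of [9] is the number of such diagrams of a given type.

The interpolation path and the use of duality are taken from [9]. The early averaging over $\eta$ is the counterpart, for general test functions, of what [5, 12] do for complex exponentials. Our induction is modelled on the classical proof of the set partition form of the chain rule (see [1, 3]). What we add is the pairing of blocks, through which a single induction replaces all three expansions.

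Section 2 recalls the standard facts that we use. Section 3 contains the first-order identity and the notation. The theorem is stated, illustrated and proved in Section 4.

## 2. Elements of Malliavin calculus

Let $X=\{X(h):h\in\mathfrak H\}$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. We write $D$ for the Malliavin derivative, so that $DX(h)=h$. The associated Sobolev spaces are denoted by $\mathbb D^{q,p}$, for scalar and Hilbert-valued variables alike, with $\mathbb D^{0,p}=L^p$. The *multiple Skorohod integral* $\delta^q$ is the adjoint of $D^q$:

$$
E[G\,\delta^q(u)]=E[\langle u,D^qG\rangle],\qquad G\in\mathbb D^{q,2},\quad u\in\operatorname{Dom}\delta^q\subset L^2(\Omega;\mathfrak H^{\otimes q}).\tag{2.1}
$$

Brackets denote the inner product of the relevant tensor power of $\mathfrak H$. We use the following textbook rules; see [11], Chapter 1, or [10], Chapter 2.

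- *Chain rule.* If $U\in C^1(\mathbb R^n)$ has a bounded gradient and $G_1,\dots,G_n\in\mathbb D^{1,p}$, then $U(G)\in\mathbb D^{1,p}$ and $DU(G)=\sum_i\partial_iU(G)\,DG_i$.
- *Product rule.* For $p\ge2$, a tensor product of at most $n$ elements of $\mathbb D^{1,np}$ belongs to $\mathbb D^{1,p}$. Its derivative is the sum of the terms obtained by differentiating one factor.
- *Iteration.* If $G\in\mathbb D^{q,2}$ and $D^qG\in\mathbb D^{1,2}$, then $G\in\mathbb D^{q+1,2}$ and $D^{q+1}G=D(D^qG)$.

To compare our assumptions with those of [9], we also recall a consequence of Meyer's inequalities ([11], Proposition 1.5.7):

$$
\delta^q\big(\mathbb D^{k,p}(\mathfrak H^{\otimes q})\big)\subset\mathbb D^{k-q,p},\qquad k\ge q,\quad p>1.\tag{2.2}
$$

## 3. A first-order lemma and further notation

Fix integers $m\ge0$ and $d\ge1$, elements $h_1,\dots,h_m\in\mathfrak H$, and two vectors $F=(F_1,\dots,F_d)$ and $S=(S_1,\dots,S_d)$ of functionals of $X$. Write $\mathbf X=(X(h_1),\dots,X(h_m))$, and let $\eta$ be a standard Gaussian vector in $\mathbb R^d$ independent of $X$.

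### 3.1. A first-order lemma

Let $\mathcal C^n$ be the class of $C^n$ functions $f(y;x)$ on $\mathbb R^m\times\mathbb R^d$ whose partial derivatives of orders $1,\dots,n$ are bounded. For continuous $f$ of at most linear growth and $t\in[0,1]$, set

$$
U_f(y,x,s)=E[f(y;x+s\cdot\eta)],\qquad M_t(f)=U_f\big(\mathbf X,\sqrt t\,F,\sqrt{1-t}\,S\big).
$$

Thus $M_t(f)$ is a functional of $X$ alone, and $|M_t(f)|\le\|f\|_\infty$.

**Lemma 3.1.** *Let $f\in\mathcal C^2$ and $p\ge2$, and suppose that all $F_j,S_j$ belong to $\mathbb D^{1,p}$. Then $M_t(f)\in\mathbb D^{1,p}$ and*

$$
DM_t(f)=\sum_{r=1}^m M_t(\partial_{y_r}f)\,h_r+\sqrt t\sum_{j=1}^d M_t(\partial_{x_j}f)\,DF_j+(1-t)\sum_{j=1}^d M_t(\partial_{x_j}^2f)\,S_j\,DS_j.\tag{3.1}
$$

*Moreover, $t\mapsto M_t(f)$ is continuous on $[0,1]$ and, for $0<t<1$,*

$$
\frac{d}{dt}M_t(f)=\frac12\sum_{k=1}^d\Big(t^{-1/2}F_k\,M_t(\partial_{x_k}f)-S_k^2\,M_t(\partial_{x_k}^2f)\Big).\tag{3.2}
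$$

*Proof.* Differentiating under the expectation shows that $U_f$ is $C^1$ with a bounded gradient. Its derivatives are $\partial_{y_r}U_f=U_{\partial_{y_r}f}$, $\partial_{x_j}U_f=U_{\partial_{x_j}f}$ and, by Gaussian integration by parts,

$$
\partial_{s_j}U_f(y,x,s)=E[\eta_j\,\partial_{x_j}f(y;x+s\cdot\eta)]=s_j\,U_{\partial_{x_j}^2f}(y,x,s).
$$

Both formulas now follow from the chain rule. $\square$

### 3.2. Notation

The following notation serves to write out the bound.

(i) For $q\ge1$, let $\mathscr T(q)$ be the set of families $\tau=(a_r,b'_{ij},b''_{ij},l_j)$ of nonnegative integers, indexed by $1\le r\le m$, $1\le i\le q$ and $1\le j\le d$, such that

$$
\sum_r a_r+\sum_{i,j}i\,(b'_{ij}+b''_{ij})=q\qquad\text{and}\qquad 2l_j\le n''_j\ \text{ for all } j.
$$

Here $n'_j=\sum_i b'_{ij}$ and $n''_j=\sum_i b''_{ij}$. We write $|b'|$, $|b''|$, $|l|$ for the sums of all entries of $b'$, $b''$, $l$. The subset $\mathscr T_0(q)$ is defined by the condition $b'_{q1}=\dots=b'_{qd}=0$.

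(ii) To each $\tau\in\mathscr T(q)$ we attach a number, a differential operator of order at most $2q$, and a random element of $\mathfrak H^{\otimes q}$:

$$
W(\tau)=\frac{q!}{\prod_r a_r!\,\prod_{i,j}(i!)^{b'_{ij}+b''_{ij}}\,b'_{ij}!\,b''_{ij}!}\ \prod_{j=1}^d\frac{n''_j!}{2^{l_j}\,l_j!\,(n''_j-2l_j)!},\tag{3.3}
$$

$$
\partial^\tau=\prod_{r=1}^m\partial_{y_r}^{a_r}\prod_{j=1}^d\partial_{x_j}^{\,n'_j+2(n''_j-l_j)},
$$

$$
T_\tau=\Big(\prod_{j=1}^dS_j^{\,n''_j-2l_j}\Big)\bigotimes_{r=1}^m h_r^{\otimes a_r}\otimes\bigotimes_{i=1}^q\bigotimes_{j=1}^d\Big\{(D^iF_j)^{\otimes b'_{ij}}\otimes(D^iS_j)^{\otimes b''_{ij}}\Big\}.
$$

(iii) We write $B(\alpha,\beta)=\int_0^1t^{\alpha-1}(1-t)^{\beta-1}\,dt$ for $\alpha,\beta>0$.

## 4. The bound for general orders and dimensions

### 4.1. The general statement

**Theorem 4.1.** *Let $q_1,\dots,q_d\ge1$ be integers and $\hat q=\max_jq_j$. For each $j$, let $u_j\in\operatorname{Dom}\delta^{q_j}$ be symmetric, and assume that*

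$$
F_j=\delta^{q_j}(u_j)\in\mathbb D^{\hat q,2\hat q},\qquad S_j\in\mathbb D^{\hat q,4\hat q}.
$$

*Then, for all $h_1,\dots,h_m\in\mathfrak H$ and $\varphi\in\mathcal C^{2\hat q+1}$,*

$$
\begin{aligned}
&\big|E[\varphi(\mathbf X;F)]-E[\varphi(\mathbf X;S\cdot\eta)]\big|\\
&\quad\le\frac12\sum_{j,k=1}^d\|\partial_{x_j}\partial_{x_k}\varphi\|_\infty\,E\big|\langle u_k,D^{q_k}F_j\rangle-\mathbf 1_{j=k}S_j^2\big|\\
&\qquad+\frac12\sum_{k=1}^d\sum_{\tau\in\mathscr T_0(q_k)}W(\tau)\,B\Big(\frac{|b'|+1}2,\,|b''|-|l|+1\Big)\,\|\partial^\tau\partial_{x_k}\varphi\|_\infty\,E\big|\langle u_k,T_\tau\rangle\big|.
\end{aligned}\tag{4.1}
$$

**Remark 4.2.** Theorem 4.1 contains [9], Theorem 5.1, for the following reasons.

(a) The assumption on $u_j$ in [9] is $u_j\in\mathbb D^{2\hat q,4\hat q}(\mathfrak H^{\otimes q_j})$. This implies $u_j\in\operatorname{Dom}\delta^{q_j}$ and, by (2.2), $F_j\in\mathbb D^{\hat q,4\hat q}\subset\mathbb D^{\hat q,2\hat q}$. The assumption on $S_j$ is the same as ours, and the test functions of [9] belong to $\mathcal C^{2\hat q+1}$.

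(b) Our $\tau\in\mathscr T_0(q)$ is the index $(\beta^{(q)};l_1,\dots,l_d)$ of [9], with $\beta^{(q)}\in\mathscr B_0(q)$. We omit the entries $k_i$ of $\beta^{(q)}$, which are determined by the others. The operator $\partial^\tau$ is called $\partial_\star^{(\beta^{(q)};l_1,\dots,l_d)}$ there, and (3.3) is the constant $W$ of [9] with its binomial coefficients written out. The factors printed in [9] as $S^{|b''_{\bullet s}|-2l_s}$ are to be read as powers of $|S_s|$, as the proof given there shows.

(c) The Beta factor in [9] is $B(\frac{|b'|+1}2,\frac{|b''|}2+1)$. Ours is no larger, because $|l|\le|b''|/2$ and $B$ decreases in its second argument.

### 4.2. Examples with $m=0$, $d=1$

For $F=\delta(u)\in\mathbb D^{1,2}$ and $S\in\mathbb D^{1,4}$, the set $\mathscr T_0(1)$ has one element, with $T_\tau=S\,DS=\frac12DS^2$. Since $B(\frac12,2)=\frac43$, we get

$$
\big|E[\varphi(F)]-E[\varphi(S\eta)]\big|\le\tfrac12\|\varphi''\|_\infty E\big|\langle u,DF\rangle-S^2\big|+\tfrac13\|\varphi'''\|_\infty E\big|\langle u,DS^2\rangle\big|.
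$$

This is the estimate behind the Wasserstein and Kolmogorov bounds of [9], Theorem 3.4. In that paper it comes from a separate argument (Proposition 3.1).

For $F=\delta^2(u)\in\mathbb D^{2,4}$ and $S\in\mathbb D^{2,8}$, the right-hand side of (4.1) is

$$
\begin{aligned}
&\tfrac12\|\varphi''\|_\infty E\big|\langle u,D^2F\rangle-S^2\big|\\
&\quad+\tfrac13\|\varphi'''\|_\infty E\Big[|\langle u,(DF)^{\otimes2}\rangle|+2|\langle u,(DS)^{\otimes2}\rangle|+2|S\langle u,D^2S\rangle|\Big]\\
&\quad+\tfrac12\|\varphi^{(4)}\|_\infty E\big|S\langle u,DF\otimes DS\rangle\big|+\tfrac8{15}\|\varphi^{(5)}\|_\infty E\big|S^2\langle u,(DS)^{\otimes2}\rangle\big|.
\end{aligned}
$$

### 4.3. Proof of Theorem 4.1

A *diagram* on $\{1,\dots,q\}$ consists of:

- a partition of this set into nonempty blocks;
- a label on each block, chosen among the symbols $\mathsf h_r,\mathsf F_j,\mathsf S_j$, where $\mathsf h_r$ is allowed only on singletons;
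- a possibly empty set of disjoint unordered pairs of blocks, where the two blocks of each pair carry the same label $\mathsf S_j$.

The *pieces* of a diagram are its pairs and its unpaired blocks. For a block $A$, write $D_AG$ for the symmetric tensor $D^{|A|}G$ placed in the positions $A$ of $\mathfrak H^{\otimes q}$. Fix $t\in(0,1)$, and give each piece an operator and a tensor as follows.

| Piece | Operator | Tensor |
|---|---|---|
| singleton $A$ labelled $\mathsf h_r$ | $\partial_{y_r}$ | $h_r$, in position $A$ |
| block $A$ labelled $\mathsf F_j$ | $\sqrt t\,\partial_{x_j}$ | $D_AF_j$ |
| unpaired block $A$ labelled $\mathsf S_j$ | $(1-t)\,\partial_{x_j}^2$ | $S_j\,D_AS_j$ |
| pair $\{A,A'\}$ labelled $\mathsf S_j$ | $(1-t)\,\partial_{x_j}^2$ | $D_AS_j\otimes D_{A'}S_j$ |

For a diagram $\gamma$, let $L_\gamma$ be the product of the operators of its pieces. Let $R_\gamma$, a random element of $\mathfrak H^{\otimes q}$, be the product of their tensors.

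*Step 1: Iterating the lemma.* We claim that, for $f\in\mathcal C^{2\hat q}$ and $0\le q\le\hat q$, one has $M_t(f)\in\mathbb D^{q,2}$ and

$$
D^qM_t(f)=\sum_\gamma M_t(L_\gamma f)\,R_\gamma,\tag{4.2}
$$

where $\gamma$ runs over the diagrams on $\{1,\dots,q\}$.

For $q=0$ there is only the empty diagram, and the claim is trivial. Suppose that it holds for some $q<\hat q$. A diagram has at most $q$ pieces, so $L_\gamma f\in\mathcal C^2$, and $M_t(L_\gamma f)\in\mathbb D^{1,2\hat q}$ by Lemma 3.1. The tensor of each piece is also in $\mathbb D^{1,2\hat q}$, by the assumptions on $F$ and $S$. Each summand of (4.2) is therefore a product of at most $\hat q$ elements of $\mathbb D^{1,2\hat q}$, and so belongs to $\mathbb D^{1,2}$. Hence $M_t(f)\in\mathbb D^{q+1,2}$.

Now differentiate the summand of $\gamma$ by the product rule, placing the new derivative in position $q+1$. Since the $h_r$ are deterministic, there are three cases.

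1. The derivative falls on $M_t(L_\gamma f)$. By (3.1), this adds to $\gamma$ the unpaired block $\{q+1\}$, once with each label.
2. It falls on a factor $D_AF_j$ or $D_AS_j$. This replaces $A$ by $A\cup\{q+1\}$ and leaves the operator unchanged.
3. It falls on the undifferentiated factor $S_j$ of an unpaired block $A$. This adds the block $\{q+1\}$, labelled $\mathsf S_j$ and paired with $A$, and again leaves the operator unchanged.

Each diagram on $\{1,\dots,q+1\}$ is obtained exactly once. Indeed, its block containing $q+1$ is an unpaired singleton (case 1), a larger block (case 2), or a paired singleton (case 3). Erasing $q+1$ recovers both $\gamma$ and the differentiated factor. This proves (4.2).

*Step 2: Counting.* Say that a diagram has *type* $\tau\in\mathscr T(q)$ if it has $a_r$ blocks labelled $\mathsf h_r$, $b'_{ij}$ blocks of size $i$ labelled $\mathsf F_j$, $b''_{ij}$ blocks of size $i$ labelled $\mathsf S_j$, and $l_j$ pairs labelled $\mathsf S_j$. It then has $n''_j-l_j$ pieces labelled $\mathsf S_j$, of which $n''_j-2l_j$ are unpaired blocks. Thus $L_\gamma=t^{|b'|/2}(1-t)^{|b''|-|l|}\partial^\tau$, and $R_\gamma$ equals $T_\tau$ up to a permutation of the positions.

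The number of partitions of an $N$-element set into labelled blocks, with $\nu_{i,c}$ blocks of size $i$ and label $c$, is

$$
\frac{N!}{\prod_{i,c}(i!)^{\nu_{i,c}}\,\nu_{i,c}!}.
$$

This is a multinomial coefficient divided by the number of ways to reorder blocks of equal size and label. Applied to $\{1,\dots,q\}$, it gives the first fraction in (3.3). Applied to the $n''_j$ blocks labelled $\mathsf S_j$, to be split into $l_j$ pairs and $n''_j-2l_j$ singletons, it gives the other fractions. So there are exactly $W(\tau)$ diagrams of type $\tau$. For symmetric $u$, (4.2) therefore yields

$$
\langle u,D^qM_t(f)\rangle=\sum_{\tau\in\mathscr T(q)}W(\tau)\,t^{|b'|/2}(1-t)^{|b''|-|l|}\,M_t(\partial^\tau f)\,\langle u,T_\tau\rangle.\tag{4.3}
$$

The types outside $\mathscr T_0(q)$ are those of the $d$ diagrams made of one block labelled $\mathsf F_j$. Together they contribute $\sqrt t\,\sum_jM_t(\partial_{x_j}f)\langle u,D^qF_j\rangle$.

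*Step 3: Integrating in $t$.* We have $M_1(\varphi)=\varphi(\mathbf X;F)$ and, by independence, $E[M_0(\varphi)]=E[\varphi(\mathbf X;S\cdot\eta)]$. For $f=\varphi$, the right-hand side of (3.2) is bounded in absolute value by a constant times $\sum_k(t^{-1/2}|F_k|+S_k^2)$, which is integrable on $(0,1)\times\Omega$. Fubini's theorem and the duality (2.1) give

$$
E[\varphi(\mathbf X;F)]-E[\varphi(\mathbf X;S\cdot\eta)]=\frac12\sum_{k=1}^d\int_0^1E\Big[t^{-1/2}\big\langle u_k,D^{q_k}M_t(\partial_{x_k}\varphi)\big\rangle-S_k^2\,M_t(\partial_{x_k}^2\varphi)\Big]\,dt.
$$

By (4.3) with $f=\partial_{x_k}\varphi$, the expression inside the expectation equals

$$
\begin{aligned}
&\sum_{j=1}^dM_t(\partial_{x_j}\partial_{x_k}\varphi)\Big(\langle u_k,D^{q_k}F_j\rangle-\mathbf 1_{j=k}S_j^2\Big)\\
&\quad+\sum_{\tau\in\mathscr T_0(q_k)}W(\tau)\,t^{(|b'|-1)/2}(1-t)^{|b''|-|l|}\,M_t(\partial^\tau\partial_{x_k}\varphi)\,\langle u_k,T_\tau\rangle.
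\end{aligned}
$$

Bounding each $|M_t(g)|$ by $\|g\|_\infty$ and integrating over $t$ gives (4.1). $\square$
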